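\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}{Lemma}[section]
\newenvironment{PROOF}{\par\noindent{\bf Proof.}}{\ \rule[-1pt]{4pt}{8pt}\par\vspace{2ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Me}{\mathcal{M}_\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\e}{\mathrm{e}}
\begin{document}

\begin{center}
{\large\textbf{ACCURACY OF THE CSP REDUCTION METHOD}}\\[1ex]
{\large\textbf{AT HIGH ORDERS}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\paragraph{Abstract.}
After $q$ iterations, the Computational Singular Perturbation (CSP) method
locates the slow manifold of a fast--slow system with an error of
$\Oh(\eps^{q+1})$. This article determines, for analytic systems, what the
unmodified two-step iteration achieves when $q$ grows as $\eps\downarrow0$.
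It is shown that, over every point of the slow domain, the fast amplitudes of a
suitable order $q$, comparable to $1/\eps$, vanish within a distance
$\e^{-c/\eps}$ of the slow manifold. If the basis is evaluated on the preceding
CSP manifold, as in the existing theory, the error constant grows at most like
$\kappa^{q^2/4}$, up to factors $\e^{\Oh(q\ln q)}$. Here $\kappa$ is the ratio of
the largest to the smallest modulus of the fast eigenvalues. This rate is
attained generically. For $\kappa>1$, the worst-case uniform accuracy of a single,
optimally chosen order is $\exp(-(1+o(1))\ln^2\eps/\ln\kappa)$ with this lagged
evaluation and $\exp(-(2+o(1))\ln^2\eps/\ln\kappa)$ without it. With one fast
variable, both versions are uniformly exponentially accurate.
\end{small}

\section{Introduction and Summary of Results}\label{s-intro}

When a reaction mechanism has widely separated time scales, its solutions
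settle quickly onto a slow manifold $\Me$, and a reduced model is as good as the
available approximation to that manifold. The CSP method of Lam and
Goussis~\cite{LG} produces such approximations by refining a point-dependent
basis of the state space. After $q$ refinements, the vector field $g$ has fast
amplitudes $f_q=B^1_{(q)}g$, and one approximates $\Me$ by setting them equal to
zero.

This \emph{CSP condition} can be read in two ways. In the \emph{unlagged} form,
both $B^1_{(q)}$ and $g$ are evaluated at the unknown point. In the
\emph{lagged} form, $B^1_{(q)}$ is evaluated on the approximation of order $q-1$.
Zagaris, Kaper, and Kaper~\cite[Theorem~3.1]{ZKK1} proved that the lagged
condition gives $\Me$ with an error of $\Oh(\eps^{q+1})$, where $\eps$ is the ratio
of the time scales. Later work treats the fast fibers~\cite{ZKK2}, the relation
to the zero-derivative principle~\cite{ZKK3}, the geometry of the
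method~\cite{KKZ}, and systems in nonstandard form~\cite{LW}. In these results
$q$ is fixed and the error constant is not estimated. They do not tell us how
long it pays to iterate, or how small the error can be made.

For analytic systems there is a natural benchmark. Neishtadt~\cite{N}
constructed manifolds that are invariant up to $\Oh(\e^{-c/\eps})$. Kristiansen and
Wulff~\cite{KW}, following a suggestion of MacKay, showed that the iteration of
Fraser and Roussel~\cite{RF} reaches this accuracy in $\Oh(1/\eps)$ steps, and
Kristiansen, Br{\o}ns, and Starke~\cite{KBS} extended that method to the fibers.
These constructions differentiate functions of the slow variables only. The CSP
method also differentiates in the fast directions, where no factor $\eps$ is
gained.

In this article we estimate the CSP error for analytic systems, uniformly in $q$.
The class includes mass-action kinetics, and the refinement of the bases is
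exactly that of~\cite{ZKK1}. Let $n$ be the number of fast variables and $\kappa$
the ratio of the extreme moduli of the fast eigenvalues. For the lagged
condition, we replace $\Oh(\eps^{q+1})$ by
\[
  \bigl(C(q+1)^n\kappa^{q/4}\eps\bigr)^{q+1}
\]
in an explicit range of $q$ (Theorem~\ref{t-lag}). The factor $\kappa^{q/4}$ is
exact for generic systems (Theorem~\ref{t-generic}).

Our main result (Theorem~\ref{t-unlag}) is that the unlagged condition reaches
the exponential benchmark for every analytic system, whatever the value of
$\kappa$. At each point, every range of orders $k\le q\le2k$ with $k+1\le c/\eps$
contains one whose error is at most $(C(q+1)\eps)^{q+1}$. This order can be found
without knowledge of $\Me$, and one order serves for all points outside a set of
small measure.

The resulting worst-case errors for $\kappa>1$ are as follows. Examples
(Theorem~\ref{t-sharp} and Section~\ref{ss-scalar}) show that each entry is
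sharp, apart from the value of $c$.
\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{l|c|c}
 & one order for all points & order chosen pointwise\\ \hline
lagged & $\exp\bigl(-(1+o(1))\frac{\ln^2\eps}{\ln\kappa}\bigr)$
       & $\exp\bigl(-(1+o(1))\frac{\ln^2\eps}{\ln\kappa}\bigr)$\\
unlagged & $\exp\bigl(-(2+o(1))\frac{\ln^2\eps}{\ln\kappa}\bigr)$
       & $\exp(-c/\eps)$
\end{tabular}
\end{center}
For $n=1$, as in the Michaelis--Menten--Henri mechanism, all four entries become
$\exp(-c/\eps)$.

Section~\ref{s-general} fixes the setting. Section~\ref{s-CSP} recalls the method
and states the theorems. The bases are estimated in Section~\ref{s-bases}, and
the two conditions are analyzed in Sections~\ref{s-lag} and~\ref{s-unlag}.
Section~\ref{s-examples} contains the lower bounds, and
Section~\ref{s-discussion} compares the two conditions. Two standard auxiliary
results are placed in the Appendix.

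\section{Analytic Fast--Slow Systems}\label{s-general}

We consider the system
\begin{equation}\label{system}
  y'=\eps g_1(y,z,\eps),\qquad z'=g_2(y,z,\eps),
\end{equation}
with $y\in\mathbf R^m$ and $z\in\mathbf R^n$, and write $g$ for the column vector
$(\eps g_1,g_2)$. Let $K\subset\mathbf R^m$ be compact. We assume that $h_0$ is real
analytic near $K$ and satisfies $g_2(y,h_0(y),0)=0$, that $g_1$ and $g_2$ are real
analytic near $\{(y,h_0(y),0):y\in K\}$, and that the eigenvalues $\lambda_i(y)$ of
\[
  J(y)=D_zg_2(y,h_0(y),0)
\]
have negative real parts for $y\in K$. We set
\[
  \kappa(y)=\max_i|\lambda_i(y)|\big/\min_i|\lambda_i(y)| .
\]
By Fenichel's theorem~\cite{F}, there are a neighborhood $K'$ of $K$ and, for small
$\eps>0$, $C^1$ functions $h_\eps=h_0+\Oh(\eps)$ on $K'$ whose graphs $\Me$ are locally
invariant. We fix any such family.

Throughout, $|\cdot|$ is the Euclidean norm or the associated operator norm. The
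letters $C$ and $c$ denote large and small positive constants, which may change
from line to line. From here on, these constants and those implied by $\Oh$ are
independent of $y$, of $\eps$, and of all iteration indices, unless the contrary
is stated.

Let $K_\rho=\{y\in\mathbf C^m:\operatorname{dist}(y,K)<\rho\}$. We choose $r\in(0,1)$ so
small that $h_0$, $J^{-1}$, $g_1$, $g_2$ and their first derivatives are holomorphic
and bounded for $y\in K_{4r}$, $|z-h_0(y)|<2r$, $|\eps|<2r$, and that
$|J^{-1}D_zg_2-I|\le\frac14$ there. If $P$ is an $n\times m$ matrix and
$|\eps|+|P|\le c$, the contraction principle shows that
\begin{equation}\label{zeta}
  g_2(y,z,\eps)=Pg_1(y,z,\eps)
\end{equation}
has exactly one solution $z=\zeta(y,P,\eps)$ with $|z-h_0(y)|\le r$. The function
$\zeta$ is holomorphic, real for real arguments, and Lipschitz in $P$, and
$|\zeta-h_0|\le C(|\eps|+|P|)$.

In general $h_\eps$ is not analytic. As substitutes we use the Fraser--Roussel
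iterates
\[
  H_0(y,\eps)=\zeta(y,0,\eps),\qquad H_{k+1}(y,\eps)=\zeta(y,\eps DH_k(y,\eps),\eps),
\]
where $D=D_y$. They enter only in the proofs. The next lemma is a version of the
estimates in~\cite{N,KW}; its proof is in the Appendix.

\begin{LEMMA}\label{l-ref}
There is a constant $C_0\ge1$ such that, for every integer $Q\ge1$, $H_Q$ is
holomorphic for $y\in K_{2r}$ and complex $|\eps|<1/(2C_0Q)$. On this set,
$|H_Q-h_0|\le C_0|\eps|$, $|DH_Q|\le C_0$, and
\begin{equation}\label{defect}
  |g_2(y,H_Q,\eps)-\eps(DH_Q)g_1(y,H_Q,\eps)|\le C_0|\eps|\,(C_0Q|\eps|)^Q .
\end{equation}
Moreover, for $y\in K$ and $0<\eps\le c/Q$,
\begin{equation}\label{H-h}
  |H_Q(y,\eps)-h_\eps(y)|\le(CQ\eps)^{Q+1}.
\end{equation}
\end{LEMMA}

\section{The CSP Method and Its Two Conditions}\label{s-CSP}

We use the formulation of~\cite{ZKK1}. A basis is a matrix $A=(A_1,A_2)$ with $n$
fast and $m$ slow columns. Its inverse $B$ has corresponding row blocks $B^1$ and
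$B^2$. The initial basis is constant,
\[
  A^{(0)}=\begin{pmatrix}0&A^{(0)}_{12}\\ A^{(0)}_{21}&A^{(0)}_{22}\end{pmatrix},
\]
with invertible off-diagonal blocks. Let $d/dt$ denote differentiation along $g$.
For $q=0,1,\ldots$, one forms
\[
  \Lambda_{(q)}=B_{(q)}(Dg)A^{(q)}-B_{(q)}\frac{dA^{(q)}}{dt}
  =\begin{pmatrix}\Lambda^{11}_{(q)}&\Lambda^{12}_{(q)}\\
   \Lambda^{21}_{(q)}&\Lambda^{22}_{(q)}\end{pmatrix},
\]
where $Dg$ is the full Jacobian. With $N_q=(\Lambda^{11}_{(q)})^{-1}$,
$U_q=N_q\Lambda^{12}_{(q)}$, and $L_q=\Lambda^{21}_{(q)}N_q$, the two-step update is
\begin{equation}\label{update}
  B_{(q+1)}=\begin{pmatrix}I&0\\-L_q&I\end{pmatrix}
  \begin{pmatrix}I&U_q\\0&I\end{pmatrix}B_{(q)},\qquad A^{(q+1)}=B_{(q+1)}^{-1}.
\end{equation}

The \emph{lagged condition} defines $\psi_{(0)}(y,\eps)$ as the solution $z$ near
$h_0(y)$ of $B^1_{(0)}g=0$. For $q\ge1$, it defines $\psi_{(q)}(y,\eps)$ as the
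solution near $h_0(y)$ of
\begin{equation}\label{lagged}
  B^1_{(q)}(y,\psi_{(q-1)}(y,\eps),\eps)\,g(y,z,\eps)=0 .
\end{equation}
The graph of $\psi_{(q)}$ is the CSP manifold of~\cite{ZKK1}. Put $n'=1$ if $n=1$,
and $n'=n+1$ otherwise.

\begin{THEOREM}\label{t-lag}
There are $C,c>0$ with the following property. If $y\in K$, $q\ge0$, and $\eps>0$
satisfy
\begin{equation}\label{range}
  (q+1)^{n'}\kappa(y)^{q/2}\eps\le c,
\end{equation}
then $\psi_{(0)},\ldots,\psi_{(q)}$ are defined at $(y,\eps)$, and
\[
  |\psi_{(q)}(y,\eps)-h_\eps(y)|\le\bigl(C(q+1)^n\kappa(y)^{q/4}\eps\bigr)^{q+1}.
\]
\end{THEOREM}

The \emph{unlagged condition} is
\begin{equation}\label{unlagged}
  f_q(y,z,\eps):=B^1_{(q)}(y,z,\eps)\,g(y,z,\eps)=0 .
\end{equation}
Given $Z\ge1$, we call the order $q$ \emph{$Z$-accurate} at $(y,\eps)$ if
$f_q(y,\cdot\,,\eps)$ is defined on the ball $|z-h_\eps(y)|\le Z^{-(q+1)}$ in
$\mathbf R^n$, has exactly one zero $\chi_{(q)}(y,\eps)$ there, and
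\[
  |\chi_{(q)}(y,\eps)-h_\eps(y)|\le\bigl(Z(q+1)\eps\bigr)^{q+1}.
\]

\begin{THEOREM}\label{t-unlag}
There are $Z_0,C,c>0$ such that the following statements hold for all $\eps>0$ and
all integers $k\ge0$ with $(k+1)\eps\le c$.
\begin{enumerate}
\item[(i)] For every $y\in K$, some order $q\in[k,2k]$ is $Z_0$-accurate at $(y,\eps)$.
\item[(ii)] There is an order $q\in[k,2k]$, independent of $y$ and $Z$, with the
following property. If $Z\ge Z_0$ and $Z^2(k+1)\eps\le c$, then $q$ is $Z$-accurate at
$(y,\eps)$ for all $y\in K$ outside a set of Lebesgue measure at most $CZ^{-c}$.
\item[(iii)] For $y\in K$, every order that satisfies Eq.~\eqref{range} is
$Z_0$-accurate at $(y,\eps)$.
\end{enumerate}
\end{THEOREM}

Taking $k$ to be a small multiple of $1/\eps$ in (i), we obtain orders $q(y,\eps)$
such that
\begin{equation}\label{exp}
  \sup_{y\in K}|\chi_{(q(y,\eps))}(y,\eps)-h_\eps(y)|\le\e^{-c/\eps}
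\end{equation}
for all small $\eps$. By (ii), for each $\eta>0$ a single order has error at most
$\e^{-c(\eta)/\eps}$ outside a set of measure $\eta$.

Next, suppose that $\kappa=\max_K\kappa(y)>1$. Then Eq.~\eqref{range} holds on all of
$K$ for some $q=2|\ln\eps|/\ln\kappa-\Oh(\ln|\ln\eps|)$. For this order,
Theorems~\ref{t-lag} and~\ref{t-unlag}(iii) give
\begin{align}
  \sup_K|\psi_{(q)}-h_\eps|&\le
  \exp\Bigl(-\frac{\ln^2\eps}{\ln\kappa}+C|\ln\eps|\ln|\ln\eps|\Bigr),\label{law1}\\
  \sup_K|\chi_{(q)}-h_\eps|&\le
  \exp\Bigl(-\frac{2\ln^2\eps}{\ln\kappa}+C|\ln\eps|\ln|\ln\eps|\Bigr).\label{law2}
\end{align}
If $\kappa(y)\equiv1$, we take $q$ to be a small multiple of $\eps^{-1/n'}$, and both
errors are at most $\exp(-c\eps^{-1/n'})$. For $n=1$ this is $\e^{-c/\eps}$.

The leading terms in Eqs.~\eqref{law1} and~\eqref{law2} cannot be improved by any
choice of the order.

\begin{THEOREM}\label{t-sharp}
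For every $\kappa>1$ there are two systems with $n=2$ and $\kappa(y)\equiv\kappa$ that
have, respectively, the following properties for all small $\eps$.
\begin{enumerate}
\item[(i)] For all $y\in K=[0,1]$ outside a set of measure $\Oh(\eps)$ and all $q\ge0$,
\[
  |\psi_{(q)}-h_\eps|\ge\frac{c\,\kappa^{q(q-1)/4}\eps^{q+2}}{(q+1)^2}
  \ge\exp\Bigl(-\frac{\ln^2\eps}{\ln\kappa}-C|\ln\eps|\Bigr).
\]
\item[(ii)] For every $q\ge0$ there is a $y\in K=[0,1]^2$ at which
Eq.~\eqref{unlagged} has no solution with
$|z-h_\eps(y)|<\exp(-2\ln^2\eps/\ln\kappa-C|\ln\eps|)$.
\end{enumerate}
\end{THEOREM}

The growth rate in (i) is typical. Fix $m\ge1$ and a real $n\times n$ matrix $J_*$
whose eigenvalues have negative real parts and ratio $\kappa>1$. Let $\mathcal X$ be
the set of pairs $(g_1,g_2)$ that are holomorphic and bounded on the unit polydisc
in $(y,z,\eps)$, are real for real arguments, and satisfy $g_2(0)=0$ and
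$D_zg_2(0)=J_*$. It is complete in the supremum metric. Take $K=\{0\}$, $h_0(0)=0$,
and $A^{(0)}_{22}=0$, and let
\[
  E_q=\lim_{\eps\downarrow0}\eps^{-(q+1)}\bigl(\psi_{(q)}(0,\eps)-h_\eps(0)\bigr)
\]
be the leading coefficient of the error.

\begin{THEOREM}\label{t-generic}
For all systems in a residual subset of $\mathcal X$,
\[
  \limsup_{q\to\infty}|E_q|^{1/q^2}=\kappa^{1/4}.
\]
\end{THEOREM}

\paragraph{Remark.}
In Theorems~\ref{t-lag} and~\ref{t-unlag}, stability is used only through the
existence of $h_\eps$ and Eq.~\eqref{H-h}. If $J$ is merely invertible, both theorems
hold with $h_\eps$ replaced by the function $H_{Q_*}$ of the Appendix, whose graph is
invariant up to $\Oh(\e^{-c/\eps})$.

\section{Uniform Estimates for the CSP Bases}\label{s-bases}

Multiplying $A^{(0)}$ on the right by a constant invertible block-diagonal matrix
multiplies every $B^1_{(q)}$ on the left by a constant invertible matrix. Neither
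CSP condition changes, so we assume that $A^{(0)}_{12}$ and $A^{(0)}_{21}$ are
identity matrices. Then $B^1_{(0)}=(-A^{(0)}_{22},I)$, $B^2_{(0)}=(I,0)$, and
\begin{equation}\label{Lambda0}
  \Lambda^{11}_{(0)}=D_zg_2+\Oh(\eps),\qquad\Lambda^{12}_{(0)}=\Oh(1),\qquad
  \Lambda^{21}_{(0)},\ \Lambda^{22}_{(0)}=\Oh(\eps).
\end{equation}

A change of basis $A\mapsto AS$ sends $\Lambda$ to $S^{-1}\Lambda S-S^{-1}dS/dt$. We
apply this rule to the two factors in Eq.~\eqref{update}. Dropping the iteration
index and marking the next iterate by $+$, we find
\begin{equation}\label{Lambda-rec}
\begin{aligned}
  \Lambda^{12}_+&=U(\Lambda^{22}-\Lambda^{21}U)+dU/dt,\\
  \Lambda^{11}_+&=\Lambda^{11}+U\Lambda^{21}+\Lambda^{12}_+L,\\
  \Lambda^{22}_+&=\Lambda^{22}-\Lambda^{21}U-L\Lambda^{12}_+,\\
  \Lambda^{21}_+&=\Lambda^{22}_+L-LU\Lambda^{21}-dL/dt .
\end{aligned}
\end{equation}
Also, $d(Bg)/dt=\Lambda Bg$ and $B^1_+=N(\Lambda^{11}B^1+\Lambda^{12}B^2)$. This gives
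the known relation between successive fast amplitudes (cf.~\cite{ZKK3}),
\begin{equation}\label{f-rec}
  f_{j+1}=N_j\,\frac{df_j}{dt}.
\end{equation}

\subsection{Estimates on Shrinking Tubes}

Fix an integer $Q\ge1$, write $H=H_Q$, and regard all quantities as functions of
$y$, $w=z-H(y,\eps)$, and $\eps$. Then
\[
  \frac{dV}{dt}=\eps(D_yV)a+(D_wV)b,\qquad a=g_1,\quad b=g_2-\eps(DH)g_1 .
\]
We shall choose first a small $\theta\le r/2$ and then a small $c_0\le\theta^2/C_0$,
both independent of $Q$. Put $\eps_Q=c_0/Q$, and define the complex domains
\[
  \Dom_j=\{(y,w,\eps):y\in K_{2r-jr/Q},\ |w|<\theta^{j+1},\ |\eps|<\eps_Q\},
  \qquad0\le j\le Q .
\]
By Eq.~\eqref{defect}, $b(y,0,\eps)$ is divisible by $\eps^{Q+1}$, and
\begin{equation}\label{b0}
  |b(y,0,\eps)|\le C_0|\eps|\theta^{2Q}\le\theta^{2Q+2}.
\end{equation}
Hence $|b|\le C\theta^{j+2}$ on $\Dom_{j+1}$ for $j<Q$, with $C$ independent of $\theta$.
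In passing from $\Dom_j$ to $\Dom_{j+1}$, Cauchy's estimate costs a factor $Q/r$ for
$D_y$ and $2\theta^{-j-1}$ for $D_w$. Since $Q|\eps|\le\theta$, every holomorphic $V$
satisfies, for each fixed $\eps$,
\begin{equation}\label{cauchy}
  \sup_{\Dom_{j+1}}|dV/dt|\le C_1\theta\sup_{\Dom_j}|V| ,
\end{equation}
where $C_1$ is independent of $\theta$ and $c_0$.

\begin{LEMMA}\label{l-bases}
The constants $\theta$ and $c_0$ can be chosen so that, for $0\le j\le Q$, the matrices
$B_{(j)}$, $\Lambda_{(j)}$, and $N_j$ are holomorphic and $\Oh(1)$ on $\Dom_j$, and
\[
  \Lambda^{11}_{(j)}=D_zg_2+\Oh(\eps),\quad
  \Lambda^{21}_{(j)},\ \Lambda^{22}_{(j)}=\Oh(\eps),\quad
  B^1_{(j)}=\bigl(\Oh(1),\,I+\Oh(\eps)\bigr).
\]
\end{LEMMA}

\begin{PROOF}
By Eq.~\eqref{Lambda0}, there is an $M\ge1$ such that, for all small $\theta$ and
$c_0$, we have $|N_0|\le M/2$, $|\Lambda^{12}_{(0)}|\le M$, and
$|\Lambda^{21}_{(0)}|,|\Lambda^{22}_{(0)}|\le M|\eps|$ on $\Dom_0$. Choose $\theta$ with
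$C_1\theta M\le\frac14$. The induction hypothesis is that, on $\Dom_j$,
\begin{gather*}
  |\Lambda^{12}_{(j)}|\le M2^{-j},\qquad|\Lambda^{21}_{(j)}|\le M|\eps|2^{-j},\\
  |\Lambda^{ii}_{(j)}-\Lambda^{ii}_{(0)}|\le4M^3|\eps|(1-2^{-j}),\quad i=1,2 .
\end{gather*}
For small $c_0$ it implies $|N_j|\le M$, $|U_j|\le M^22^{-j}$, and
$|L_j|\le M^2|\eps|2^{-j}$. The first line of Eq.~\eqref{Lambda-rec} and
Eq.~\eqref{cauchy} give, on $\Dom_{j+1}$,
\[
  |\Lambda^{12}_{(j+1)}|\le(C|\eps|+C_1\theta)M^22^{-j}\le M2^{-j-1}.
\]
By the next two lines, each diagonal block changes by at most
$2M^3|\eps|4^{-j}\le4M^3|\eps|2^{-j-1}$. The last line gives
\[
  |\Lambda^{21}_{(j+1)}|\le(C|\eps|+C_1\theta)M^2|\eps|2^{-j}\le M|\eps|2^{-j-1}.
\]
This closes the induction.

Since $\sum(|U_j|+|L_j|)\le C$, Eq.~\eqref{update} shows that $B_{(j)}=\Oh(1)$. From
$B^2_{(j+1)}=B^2_{(j)}-L_jB^1_{(j+1)}$ we get $B^2_{(j)}=(I,0)+\Oh(\eps)$. The form of
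$B^1_{(j)}$ then follows by summing $B^1_{(j+1)}-B^1_{(j)}=U_jB^2_{(j)}$.
\end{PROOF}

From now on $\theta$ and $c_0$ are fixed, and constants may depend on them.

\subsection{The Fast Amplitudes and Their Jacobians}

Define
\[
  \phi_j=f_j|_{w=0},\qquad F_j=D_wf_j|_{w=0},\qquad\Gamma=D_wb|_{w=0},\qquad
  \delta=|\eps|/\eps_Q .
\]
For $n\times n$ matrix functions $X(y,\eps)$, let
\begin{equation}\label{T}
  T_jX=N_j\bigl(X\Gamma+\eps(D_yX)a\bigr).
\end{equation}
Here, and wherever $T_j$ is discussed, $N_j$ and $a$ are evaluated at $w=0$. Thus
$N_j=J^{-1}+\Oh(\eps)$ and $\Gamma=J+\Oh(\eps)$.

\begin{LEMMA}\label{l-F}
Let $y\in K_r$ and $|\eps|<\eps_Q$.
\begin{enumerate}
\item[(a)] For $j\le Q$, we have $|\phi_j|\le C|\eps|\delta^j$ and $|F_j|\le C^{j+1}$. At
$\eps=0$, $F_j=J$.
\item[(b)] For $j<Q$, we have $F_{j+1}=T_jF_j+S_j$, where $S_j$ and
$(N_{j+1}-N_j)|_{w=0}$ are divisible by $\eps^{j+1}$. If $\delta\le\theta$, then
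$S_j=\Oh(\eps)$ on $K_{r/2}$.
\end{enumerate}
\end{LEMMA}

\begin{PROOF}
If $V|_{w=0}$ is divisible by $\eps^i$ and $i\le Q$, then $(dV/dt)|_{w=0}$ is divisible
by $\eps^{i+1}$. By Lemma~\ref{l-bases}, $f_j=g_2+\Oh(\eps)$ on $\Dom_j$, so
$\phi_j=\Oh(\eps)$. Equation~\eqref{f-rec} now shows inductively that $\phi_j$ is
divisible by $\eps^{j+1}$. The Schwarz lemma, applied to $\phi_j/\eps$, gives the first
bound in (a). The rest of (a) follows from $f_j=g_2+\Oh(\eps)$ and Cauchy's estimate.

In the same way, the first line of Eq.~\eqref{Lambda-rec} shows that
$\Lambda^{12}_{(j)}$ and $U_j$ are divisible by $\eps^j$ at $w=0$. By the second line,
$\Lambda^{11}_{(j+1)}-\Lambda^{11}_{(j)}$, and hence $N_{j+1}-N_j$, is divisible by
$\eps^{j+1}$ there.

Differentiating Eq.~\eqref{f-rec} with respect to $w$ at $w=0$, we obtain
$F_{j+1}=T_jF_j+S_j$, with
\[
  S_j\xi=\eps N_j(D_y\phi_j)(D_wa)\xi+N_j(D_w^2f_j)(b,\xi)
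  +\bigl((D_wN_j)\xi\bigr)N_j^{-1}\phi_{j+1}.
\]
Each term is divisible by $\eps^{j+1}$. By Cauchy's estimate, Eq.~\eqref{b0}, and (a),
the three terms have norms at most $C|\eps|^2$, $C|\eps|\theta^{2Q-2j-2}$, and
$C|\eps|(\delta/\theta)^{j+1}$ on $K_{r/2}$.
\end{PROOF}

\section{Analysis of the Lagged Condition}\label{s-lag}

In this section we fix $y_*\in K$, $q$, and $\eps>0$ satisfying Eq.~\eqref{range}, and
take $Q=q+1$. We write $J_*=J(y_*)$ and $\kappa=\kappa(y_*)$. If the constant in
Eq.~\eqref{range} is small, then $\delta\le\theta$.

The lagged condition passes the error of order $j-1$ to order $j$ through the
matrix $X_j=F_j-J$. This matrix may be as large as $\eps\kappa^j$. We show that, in a
norm that varies slowly with $j$, only half of this exponent is felt.

\subsection{Adapted Norms}

Bring $J_*$ to upper triangular form by a unitary change of basis, and conjugate by
$\operatorname{diag}(1,\tau,\ldots,\tau^{n-1})$ with $\tau=CQ$. The off-diagonal entries
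of $J_*$ and $J_*^{-1}$ become $\Oh(1/\tau)$. We thus obtain a norm $\|\cdot\|$ on
$\mathbf C^n$ such that, with $\hat J=J_*/\min_i|\lambda_i(y_*)|$,
\[
  |\xi|\le\|\xi\|\le CQ^{n-1}|\xi|,\qquad
  \|\hat J\|\le(1+1/Q)\kappa,\qquad\|\hat J^{-1}\|\le1+1/Q .
\]
For integers $0\le\ell\le Q$, put $\|\xi\|_\ell=\|\hat J^\ell\xi\|$, and use the same
symbol for the operator norm. Then $\|J_*^{\pm1}\|_\ell\le C$ and
\begin{gather}
  c|\xi|\le\|\xi\|_\ell\le CQ^{n-1}\kappa^\ell|\xi|,\qquad
  \|\xi\|_{\ell+1}\le C\|\xi\|_\ell,\label{norm1}\\
  \|J_*^{-1}XJ_*\|_{\ell+1}=\|X\|_\ell,\label{norm2}\\
  \max\{\|J_*^{-1}XJ_*\|_\ell,\ \|X\|_{\ell+1}\}\le(1+1/Q)^2\kappa\|X\|_\ell .\label{norm3}
\end{gather}

\begin{LEMMA}\label{l-X}
For $0\le j\le q$, we have
$\|X_j(y_*,\eps)\|_{\lfloor j/2\rfloor}\le CQ^n\kappa^{j/2}\eps$.
\end{LEMMA}

\begin{PROOF}
For $X=\sum_\alpha X^\alpha(y-y_*)^\alpha$, define the submultiplicative norm
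$\|X\|_{\ell,\rho}=\sum_\alpha\|X^\alpha\|_\ell\,\rho^{|\alpha|}$. It is convex in $\rho$,
with derivative $\sum_i\|\partial_{y_i}X\|_{\ell,\rho}$. Therefore,
\begin{equation}\label{convex}
  \|X\|_{\ell,\rho-s}+s\sum_i\|\partial_{y_i}X\|_{\ell,\rho-s}\le\|X\|_{\ell,\rho},
  \qquad0<s\le\rho .
\end{equation}
Let $s=C_2\eps$, with $C_2$ large. We claim that, for $\ell\le q/2$ and
$s\le\rho\le Qs$,
\begin{equation}\label{That}
  \|J_*(T_jX)J_*^{-1}\|_{\ell,\rho-s}\le(1+1/Q)^2\|X\|_{\ell,\rho}.
\end{equation}
Indeed,
\[
  J_*(T_jX)J_*^{-1}=(J_*N_j)\Bigl(X\,\Gamma J_*^{-1}
  +\eps\sum_ia_i(\partial_{y_i}X)J_*^{-1}\Bigr).
\]
The components $a_i$ are scalars, so their norms are at most $C$, regardless of
$\ell$. By Cauchy's estimate on $K_{r/2}$ and Eq.~\eqref{norm1}, the matrices
$J_*N_j-I$ and $\Gamma J_*^{-1}-I$ have norms at most
\[
  CQ^{n-1}\kappa^\ell(\rho+\eps)\le CQ^n\kappa^{q/2}\eps .
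\]
For $n\ge2$, this is at most $1/Q$ by Eq.~\eqref{range}, and Eq.~\eqref{That} follows
from Eq.~\eqref{convex}. For $n=1$, all factors commute and $N_j\Gamma=1+\Oh(\eps)$ on
$K_{r/2}$, so $Q\eps\le c$ suffices for the same conclusion.

By Lemma~\ref{l-F}(b), $X_{j+1}=T_jX_j+W_{j+1}$, where $W_{j+1}=T_jJ-J+S_j$. These
matrices and $W_0=X_0$ are $\Oh(\eps)$ on $K_{r/2}$. Thus
\[
  X_j=\sum_{i=0}^jT_{j-1}\cdots T_iW_i,\qquad\|W_i\|_{0,Qs}\le CQ^{n-1}\eps .
\]
Let $\ell=\lfloor j/2\rfloor$, and consider a term with $t=j-i$ operators. Each
operator lowers the radius by $s$. For the first $\min(t,\ell)$ operators we use
Eqs.~\eqref{That} and~\eqref{norm2}, raising the index of the norm by one each time
without a factor $\kappa$. If $t>\ell$, we estimate the remaining $t-\ell$ operators
at the fixed index $\ell$ by Eqs.~\eqref{That} and~\eqref{norm3}. If $t<\ell$, we
raise the index from $t$ to $\ell$ by Eq.~\eqref{norm3}. In either case, the norm of
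the term at $y_*$ is at most
\[
  (1+1/Q)^{4Q}\kappa^{|t-\ell|}\,CQ^{n-1}\eps\le CQ^{n-1}\kappa^{j/2}\eps .
\]
There are at most $Q$ terms.
\end{PROOF}

\subsection{Proof of Theorem~\ref{t-lag}}

Put $w_j=\psi_{(j)}(y_*,\eps)-H(y_*,\eps)$ and $\sigma_j=C_3Q^n\kappa^{j/2}\eps$. We choose
$C_3$ large and then the constant $c$ in Eq.~\eqref{range} small; note that
$\sigma_j\le C_3c$ for $j\le q$. The induction hypothesis is that $w_j$ is defined and
\begin{equation}\label{hyp}
  \|w_j\|_{\lfloor j/2\rfloor}\le\sigma_0\sigma_1\cdots\sigma_j .
\end{equation}
It holds for $j=0$, since $w_0=\Oh(\eps)$.

Let $1\le j\le q$, and assume the hypothesis for $j-1$. Then
$|w_{j-1}|\le C(C_3c)^j\le\theta^{2j+2}$, so $B^1_{(j)}$ is defined at the preceding
approximation. By Lemma~\ref{l-bases}, Eq.~\eqref{lagged} is equivalent to an
equation of the form~\eqref{zeta} with $P=\Oh(\eps)$. Hence $w_j$ is defined and is
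$\Oh(\eps)$. It solves $\Phi(w_{j-1},w_j)=0$, where
\[
  \Phi(v,w)=B^1_{(j)}(y_*,H+v,\eps)\,g(y_*,H+w,\eps).
\]
For $|v|<\theta^{j+1}$ and $|w|<\theta$, we have $\Phi=g_2(y_*,H+w,\eps)+\Oh(\eps)$. On the
balls of half these radii, therefore,
\[
  D_w\Phi=J_*+\Oh(\eps+|w|),\qquad|D_v^2\Phi|\le C\eps\theta^{-2j-2}.
\]
Since $\Phi(w,w)=f_j$, we also have $\Phi(0,0)=\phi_j$ and $D_v\Phi(0,0)=X_j+\Oh(\eps)$.
Taylor's formula and the bound $|w_{j-1}|\le\theta^{2j+2}$ give
\begin{equation}\label{error-rec}
  J_*w_j=-\phi_j-X_jw_{j-1}+\Oh\bigl(\eps|w_{j-1}|+\eps|w_j|\bigr).
\end{equation}
We take the norm $\|\cdot\|_{\lfloor j/2\rfloor}$ and use Eq.~\eqref{norm1} and
Lemma~\ref{l-X}. The term containing $|w_j|$ can be absorbed on the left, by
Eq.~\eqref{range}. The result is
\[
  \|w_j\|_{\lfloor j/2\rfloor}\le CQ^{n-1}\kappa^{j/2}|\phi_j|
  +CQ^n\kappa^{j/2}\eps\,\sigma_0\cdots\sigma_{j-1},
\]
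with $C$ independent of $C_3$. If $C_3\ge1/c_0$, then $\delta\le\sigma_i$ for all $i$, and
Lemma~\ref{l-F}(a) gives $|\phi_j|\le C\eps\sigma_0\cdots\sigma_{j-1}$. Hence
Eq.~\eqref{hyp} holds for $j$ when $C_3$ is large.

Finally, $\sigma_0\cdots\sigma_q=(C_3Q^n\kappa^{q/4}\eps)^{q+1}$. Theorem~\ref{t-lag}
follows from Eqs.~\eqref{hyp}, \eqref{norm1}, and~\eqref{H-h}.

\section{Analysis of the Unlagged Condition}\label{s-unlag}

By Lemma~\ref{l-F}(a), the fast amplitudes are small on the graph of $H$ for all
orders up to $c/\eps$. To produce a zero nearby, we need a lower bound for
$|\det F_q|$. This determinant can vanish (Section~\ref{ss-two}). We show that it
cannot be very small for all $q\in[k,2k]$.

\subsection{A Lower Bound for the Jacobians}

The argument adapts the idea behind Tur\'an's first main theorem on power
sums~\cite{T}: the initial value of an exponential sum is a linear combination of
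later values, with controlled coefficients. The sequence $\det F_j$ need not be an
exponential sum. However, each of its Taylor coefficients in $\eps$ is eventually
an exponential polynomial in $j$, and this will suffice.

\begin{LEMMA}\label{l-det}
For every integer $n_0\ge1$ there are $C,c>0$ with the following property. Let
$y^1,\ldots,y^{n_0}\in K$, $k\ge0$, $Q=2k+1$, and $0<(k+1)\eps\le c$. Then there is a
$q\in[k,2k]$ such that
\[
  |\det F_q(y^\nu,\eps)|\ge C^{-(k+1)},\qquad\nu=1,\ldots,n_0 .
\]
\end{LEMMA}

\begin{PROOF}
Put $\Delta_j(\eps)=\prod_\nu\det F_j(y^\nu,\eps)$ for $j\le Q$. By Lemma~\ref{l-F}(a),
$\Delta_j$ is holomorphic and bounded by $C^{j+1}$ for $|\eps|<\eps_Q$. Its value at
$\eps=0$ is $\Delta_*=\prod_\nu\det J(y^\nu)$, and $|\Delta_*|\ge c$. Each factor of
$\Delta_q$ is bounded by $C^{k+1}$, so it suffices to find $q\in[k,2k]$ with
$|\Delta_q(\eps)|\ge C^{-(k+1)}$.

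\emph{Step 1. Taylor coefficients.}
Let $y_*$ be one of the points and $J_*=J(y_*)$. In power series at $(y_*,0)$, give
the components of $y-y_*$ weight one and $\eps$ weight two. The operator
$X\mapsto\eps(D_yX)a$ raises the weight. By Eq.~\eqref{T}, $T_j$ is therefore the sum
of the map $X\mapsto J_*^{-1}XJ_*$ and an operator that raises the weight. The
characteristic polynomial $p_*$ of this map on $n\times n$ matrices has degree $n^2$,
and its roots are the ratios of the eigenvalues of $J_*$. By the Cayley--Hamilton
theorem, $p_*(T_j)$ raises the weight.

Fix $i<Q$, and work in the finite-dimensional space of matrix series modulo terms
of weight greater than $2i$. There $p_*(T_i)^{2i+1}=0$. By Lemma~\ref{l-F}(b), we also
have $T_j=T_i$ and $S_j=0$ in this space for $i\le j<Q$, so $F_j=T_i^{j-i}F_i$ for
$i\le j\le Q$. For these $j$, the coefficient of $\eps^i$ in any entry of
$F_j(y_*,\eps)$ thus has the form
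\begin{equation}\label{exppoly}
  \sum_\mu\pi_\mu(j)\,\mu^j,
\end{equation}
where $\mu$ runs through the roots of $p_*$ and the $\pi_\mu$ are polynomials of degree
less than $n^2(2i+1)$.

Now $\Delta_j$ is a sum of products of $nn_0$ entries. Hence, for $i\le j\le Q$, its
coefficient of $\eps^i$ also has the form~\eqref{exppoly}. The numbers $\mu$ are now
products of $nn_0$ eigenvalue ratios, $n$ from each point, and
$\deg\pi_\mu<2n^3n_0(i+1)$. List all these products with repetitions, and define
\[
  p(x)=\prod_\mu(1-x/\mu)^{2n^3n_0}.
\]
The degree $d$ of $p$ depends only on $n$ and $n_0$. We have $c\le|\mu|\le C$, $p(0)=1$,
and $p(1)=0$.

For a polynomial $R=\sum r_jx^j$ of degree at most $Q$, write
$\langle R\rangle=\sum r_j\Delta_j(\eps)$. We claim that
\begin{equation}\label{kill}
  x^\ell p^\ell\ \text{divides}\ R\quad\Longrightarrow\quad
  \eps^\ell\ \text{divides}\ \langle R\rangle .
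\end{equation}
Let $i<\ell$. Only indices $j\ge\ell$ occur in $\langle R\rangle$, so
Eq.~\eqref{exppoly} applies. The coefficient of $\eps^i$ in $\langle R\rangle$ is then a
linear combination of the numbers $\sum_jr_jj^t\mu^j=((x\,d/dx)^tR)(\mu)$ with
$t<2n^3n_0\ell$. These numbers vanish, which proves the claim.

\emph{Step 2. Interpolation.}
For $\ell\ge1$, let $u_\ell$ be the Taylor polynomial of $p^{-\ell}$ at $x=0$ through
degree $2d\ell-1$, and put
\[
  R_\ell=1-p^\ell u_\ell .
\]
This polynomial contains only powers $x^j$ with $2d\ell\le j<3d\ell$. The coefficients
of $p$ are bounded, so $|p|\ge\frac12$ on a fixed disc about $0$. By Cauchy's
estimate, the sum of the moduli of the coefficients of $u_\ell$, and hence of
$R_\ell$, is at most $C^\ell$. Thus $|\langle R_\ell\rangle|\le C^\ell$ for $|\eps|<\eps_Q$,
as long as $3d\ell\le Q$.

The difference $R_{\ell+1}-R_\ell$ is divisible by the coprime polynomials $x^\ell$ and
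$p^\ell$. At $\eps=0$, we have $\langle R_1\rangle=R_1(1)\Delta_*=\Delta_*$.
Equation~\eqref{kill} and the Schwarz lemma give
\[
  |\langle R_1\rangle-\Delta_*|\le C\delta,\qquad
  |\langle R_{\ell+1}\rangle-\langle R_\ell\rangle|\le(C\delta)^\ell ,
\]
whenever the degrees do not exceed $Q$. For small $\delta$, summation yields
$|\langle R_\ell\rangle|\ge|\Delta_*|/2$ for all $\ell$ with $3d\ell\le Q$.

If $k\ge6d$, take $\ell=\lceil k/(2d)\rceil$. Then $k\le2d\ell$ and $3d\ell\le2k$, so
\[
  |\Delta_*|/2\le|\langle R_\ell\rangle|\le C^\ell\max_{k\le q\le2k}|\Delta_q(\eps)| ,
\]
as required. If $k<6d$, then $\Delta_k=\Delta_*+\Oh(\eps)$, and we take $q=k$.
\end{PROOF}

\subsection{From Jacobians to Zeros}

\begin{LEMMA}\label{l-zero}
There are $C_4,c>0$ with the following property. Let $y\in K$, $\eps>0$, $Y\ge1$, and
$q+1\le Q\le2(q+1)$. If $Y^2Q\eps\le c$ and $|F_q(y,\eps)^{-1}|\le Y^{q+1}$, then $q$ is
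$C_4Y$-accurate at $(y,\eps)$.
\end{LEMMA}

\begin{PROOF}
For $|w|\le\theta^{q+1}/2$ we have $|D_w^2f_q|\le C^{q+1}$. Hence, for a suitable $C_5$,
the map $w\mapsto w-F_q^{-1}f_q$ is defined and has Lipschitz constant at most
$\frac12$ on the real ball $|w|\le\rho=(C_5Y)^{-(q+1)}$. By Lemma~\ref{l-F}(a) and
Eq.~\eqref{H-h}, we can choose $C_4\ge2C_5$ so that
\[
  2|F_q^{-1}\phi_q|+|H-h_\eps|\le(C_4Y(q+1)\eps)^{q+1}.
\]
For small $c$, the right member is at most $(C_4Y)^{-(q+1)}\le\rho/2$. The map is
therefore a contraction of the ball into itself, and $f_q$ has exactly one zero
there, with $|w|\le2|F_q^{-1}\phi_q|$. The ball of radius $(C_4Y)^{-(q+1)}$ about
$h_\eps(y)$ contains this zero and lies in $\{|w|\le\rho\}$.
\end{PROOF}

\subsection{Proof of Theorem~\ref{t-unlag}}

For (i), take $Q=2k+1$ and apply Lemma~\ref{l-det} to the single point $y$. Since
$|F_q|\le C^{q+1}$, Cramer's rule gives $|F_q^{-1}|\le C^{q+1}$. Lemma~\ref{l-zero}
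applies with $Y=Z_0/C_4$, if $Z_0$ is chosen large and then $c$ small.

For (ii), again take $Q=2k+1$. Cover $K$ by finitely many real balls of radius $r/6$
with centers $y^\nu\in K$, and take $q$ from Lemma~\ref{l-det}. For each real unit
vector $v$, the function
\[
  t\mapsto\det F_q(y^\nu+tv,\eps)\big/\det F_q(y^\nu,\eps)
\]
is holomorphic and bounded by $C^{q+1}$ for $|t|<r$, and it equals one at $t=0$. Let
$0<\eta\le\frac12$. By Lemma~\ref{l-cartan} with $\rho=r/6$, its modulus is at least
$\eta^{C(q+1)}$ for all $t\in[-r/6,r/6]$ outside a set of length $C\eta$. Integration
in polar coordinates about each center and Cramer's rule show that
\[
  |F_q(y,\eps)^{-1}|\le\eta^{-C_6(q+1)}
\]
for all $y\in K$ outside a set of measure $C\eta$. Now put $Y=Z/C_4$ and
$\eta=Y^{-1/C_6}$, which is at most $\frac12$ if $Z_0$ is large, and apply
Lemma~\ref{l-zero}.

For (iii), take $Q=q+1$ and $y_*=y$. Lemma~\ref{l-X} and Eq.~\eqref{range} give
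$\|J_*^{-1}X_q\|_{\lfloor q/2\rfloor}\le\frac12$. Thus $F_q=J_*+X_q$ is invertible, and
$|F_q^{-1}|\le CQ^{n-1}\kappa^{q/2}\le C^{q+1}$ by Eq.~\eqref{norm1}. We conclude as
in (i). This proves Theorem~\ref{t-unlag}.

\paragraph{Remark.}
The orders in Eq.~\eqref{exp} can be selected without knowing $\Me$. Order zero is
$Z_0$-accurate. Suppose that order $k-1$ is $Z_0$-accurate at $(y,\eps)$ and that
$k\eps\le c$. Choose $q\in[k,2k]$ to maximize
\[
  |\det D_zf_q(y,\chi_{(k-1)}(y,\eps),\eps)| .
\]
By Cauchy's estimate, these determinants differ from $\det F_q$ by at most
$(Ck\eps)^k$. For small $c$, the chosen order therefore satisfies the bound of
Lemma~\ref{l-det} up to a factor $\frac12$. That bound does not involve $Z_0$, so $q$
is again $Z_0$-accurate, provided $Z_0$ was fixed large enough. Moreover,
$|\chi_{(q)}-\chi_{(k-1)}|\le(Ck\eps)^k$, while $F_q^{-1}$ and $D_w^2f_q$ are bounded by
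$C^k$. Newton's method started at $\chi_{(k-1)}$ thus converges to $\chi_{(q)}$, and the
step can be repeated with $k=q+1$.

\section{Examples and Sharpness}\label{s-examples}

In the examples below, $A^{(0)}_{22}=0$, $g_1$ is independent of $z$, and $g_2$ is
affine in $z$, with $D_zg_2=G$ invertible. By Eq.~\eqref{Lambda-rec},
$\Lambda^{21}_{(j)}=0$ and $\Lambda^{11}_{(j)}=G$ for all $j$, and the last $n$ columns of
$B^1_{(j)}$ form the identity. Equations~\eqref{f-rec} and~\eqref{lagged} become
\begin{equation}\label{affine}
  f_{j+1}=G^{-1}\frac{df_j}{dt},\qquad
  \psi_{(j)}=\psi_{(j-1)}-G^{-1}f_j(y,\psi_{(j-1)},\eps),
\end{equation}
with $f_0=g_2$. In particular, the lagged condition has exactly one solution in the
whole space at every order, and we take this solution as $\psi_{(j)}$.

\subsection{One Fast Variable}\label{ss-scalar}

Consider $y'=\eps$, $z'=-z+1/(2-y)$ on $K=[0,1]$, with the slow manifold
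$h_\eps(y)=\int_0^\infty\e^{-t}(2-y+\eps t)^{-1}dt$. Equation~\eqref{affine} gives
$\psi_{(q)}=\chi_{(q)}=\sum_{j=0}^q(-\eps)^jj!\,(2-y)^{-j-1}$. Therefore,
\[
  |\chi_{(q)}-h_\eps|=\int_0^\infty\Bigl(\frac{\eps t}{2-y}\Bigr)^{q+1}
  \frac{\e^{-t}\,dt}{2-y+\eps t}.
\]
For fixed $q$, this is asymptotic to $(q+1)!\,(2-y)^{-q-2}\eps^{q+1}$, so the factor
$(q+1)^{q+1}$ in the definition of accuracy is needed. The interval
$2/\eps\le t\le2/\eps+1$ contributes at least $c\,\e^{-2/\eps}$ for all $q$ and $y$. Hence
Eq.~\eqref{exp} is optimal up to the value of $c$.

\subsection{Two Fast Variables: Proof of Theorem~\ref{t-sharp}}\label{ss-two}

Let $\omega=\eps y_2$ and
\[
  \Omega=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
  J_0=\begin{pmatrix}-1&0\\0&-\kappa\end{pmatrix},\quad
  G_0=J_0+\omega\Omega,\quad G=\e^{y_1\Omega}G_0\e^{-y_1\Omega}.
\]
For an entire function $h(y_1)$, to be chosen, consider on $K=[0,1]^2$ the system
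\[
  y_1'=\omega,\qquad y_2'=0,\qquad z'=G(z-h(y_1))+\omega\,dh/dy_1 .
\]
Here $\kappa(y)\equiv\kappa$. The variable $u=\e^{-y_1\Omega}(z-h)$ satisfies $u'=J_0u$, so
we may take $h_\eps=h$. By Eq.~\eqref{affine},
$f_j=\e^{y_1\Omega}(\hat F_ju+\hat\phi_j)$, where
\begin{align*}
  \hat F_0&=G_0,&G_0\hat F_{j+1}&=\hat F_jJ_0+\omega\Omega\hat F_j,\\
  \hat\phi_0&=\omega\e^{-y_1\Omega}\,dh/dy_1,&
  G_0\hat\phi_{j+1}&=\omega(\Omega+\partial_{y_1})\hat\phi_j .
\end{align*}
Put $s=\omega^2$ and
\[
  \mu_1=\frac{1-s}{\kappa-s}\in(0,1/\kappa],\quad
  \mu_2=\frac{\kappa^2-s}{\kappa-s}\ge\kappa,\quad
  \alpha_j=1-\mu_1^j,\quad\beta_j=\mu_2^j-1 .
\]
Substitution in the recursion verifies that
\begin{equation}\label{Fhat}
  \hat F_j=\begin{pmatrix}-1-s\alpha_j&\omega\mu_2^j\\
  \omega\mu_1^j&-\kappa+s\beta_j/\kappa\end{pmatrix}
  =G_0+\begin{pmatrix}-s\alpha_j&\omega\beta_j\\-\omega\alpha_j&s\beta_j/\kappa\end{pmatrix}.
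\end{equation}

\paragraph{The lagged condition.}
Fix $y_2=1$, so that $y=y_1$ is the only slow variable, and take $h=(y,0)^T$. Then
$\hat\phi_0=\eps(\cosh y,-\sinh y)^T$, and $\hat\phi_j=0$ for $j\ge1$. By
Eq.~\eqref{affine}, the $u$-coordinate of $\psi_{(q)}$ is $-\Pi_q\hat\phi_0$, where
\[
  \Pi_q=(I-G_0^{-1}\hat F_q)\cdots(I-G_0^{-1}\hat F_1)G_0^{-1}
\]
is independent of $y$. Equation~\eqref{Fhat} and $\det G_0=\kappa-s$ give
\[
  \det(I-G_0^{-1}\hat F_j)=\eps^2\alpha_j\beta_j/\kappa
  \ge\eps^2\kappa^{j-1}(1-\kappa^{-j})^2 .
\]
Hence $\det\Pi_q\ge c\,\eps^{2q}\kappa^{q(q-1)/2}$, and one row of $\Pi_q$ has length at
least $c\,\eps^q\kappa^{q(q-1)/4}$.

Let $(\xi_1,\xi_2)$ be the unit vector in the direction of this row. For small $t$, the
set of $y\in[0,1]$ with $|\xi_1-\xi_2\tanh y|<t$ is empty unless $|\xi_2|\ge\frac12$, and
so it has measure at most $Ct$. Take $t=\eps/(q+1)^2$, and remove these sets for all
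$q$. Their total measure is $\Oh(\eps)$, and the first inequality in (i) holds on the
complement. The second follows by minimizing
$\frac14q^2\ln\kappa-q(|\ln\eps|+C)$ over $q$.

\paragraph{The unlagged condition.}
Now let $y_2\in[0,1]$, and take $h=\e^{y_1}(1,1)^T$. Then
\[
  \hat\phi_q=(-1)^q\frac{\omega^{q+1}}{(\kappa-s)^q}
  \begin{pmatrix}\omega&\kappa\\1&\omega\end{pmatrix}^q\begin{pmatrix}1\\1\end{pmatrix}.
\]
For $\omega>0$, both entries have the same sign and modulus at least
$\omega^{q+1}\kappa^{-q}$. Also,
\[
  \det\hat F_q=(1+s\alpha_q)(\kappa-s\beta_q/\kappa)-s(\mu_1\mu_2)^q .
\]

Suppose that $\eps^2(\kappa^q-1)\ge\kappa^2$. The determinant is positive at $y_2=0$ and
negative at $y_2=1$, so it vanishes at some $y_2\in(0,1)$. There the range of
$\hat F_q$ is spanned by its first column, whose entries have opposite signs. The
equation $\hat F_qu+\hat\phi_q=0$ then has no solution at all.

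Otherwise, $q\le2|\ln\eps|/\ln\kappa+C$. At $y_2=1$, any solution satisfies
\[
  |u|\ge|\hat\phi_q|/|\hat F_q|\ge(c\eps)^{q+1}
  \ge\exp(-2\ln^2\eps/\ln\kappa-C|\ln\eps|).
\]
This proves Theorem~\ref{t-sharp}.

\subsection{Generic Systems: Proof of Theorem~\ref{t-generic}}

Theorem~\ref{t-lag} shows that the upper limit is at most $\kappa^{1/4}$ for every
system. For the converse, we use the polynomial method of Ilyashenko and
P\'erez-Marco (see~\cite{PM}), which transfers growth from one example to generic
systems.

\emph{Step 1. Polynomial dependence.}
By Eq.~\eqref{H-h}, $E_q$ is the coefficient of $\eps^{q+1}$ in
$(\psi_{(q)}-H_{q+1})(0,\eps)$. The Taylor series of these functions are obtained from
that of $g$ by sums, products, derivatives, substitutions of series without
constant term, inversions of matrix series with constant term $J_*$, and solutions
of implicit equations with Jacobian $J_*$. Thus $E_q$ is a polynomial in finitely
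many of the free Taylor coefficients of $(g_1,g_2)$. The same polynomial gives the
formal error coefficient when these coefficients are complex.

The substitution $(y,z,\eps)\to(s^2y,sz,s^3\eps)$, $s>0$, replaces $(g_1,g_2)$ by
\[
  \bigl(s\,g_1(s^2y,sz,s^3\eps),\ s^{-1}g_2(s^2y,sz,s^3\eps)\bigr).
\]
It preserves $J_*$ and multiplies each free coefficient by a positive integer power
of $s$. It changes the initial basis only by a constant block-diagonal factor, so
it multiplies $E_q$ by $s^{3q+2}$. Hence $E_q$ has degree at most $3q+2$.

\emph{Step 2. A complex example.}
Let $v_1,v_2$ be eigenvectors of $J_*$ whose eigenvalues satisfy
$|\lambda_2/\lambda_1|=\kappa$, and let $W$ be a complex matrix that interchanges them.
Define $g^*$ by
\[
  g_1^*=(1,0,\ldots,0)^T,\qquad g_2^*=G(z-y_1v_1)+\eps v_1,\qquad G=J_*+y_1W .
\]
The graph $z=y_1v_1$ is invariant. By Eq.~\eqref{affine}, $f_j=F_j(z-y_1v_1)$ for
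$j\ge1$, where $F_0=G$ and $F_{j+1}=G^{-1}(F_jG+\eps\partial_{y_1}F_j)$. At $y=0$, for
fixed $j$, this gives $F_j=J_*+\eps\sum_{i<j}J_*^{-i-1}WJ_*^i$ modulo $\eps^2$.
Consequently,
\[
  E_0=-v_1/\lambda_1,\qquad E_j=-\sum_{i=0}^{j-1}J_*^{-i-2}WJ_*^i\,E_{j-1}.
\]
For odd $j$, this step takes $v_1$ to
$-\lambda_2^{-2}\sum_{i<j}(\lambda_1/\lambda_2)^iv_2$, and the factor has modulus at least
$c$. For even $j$, it takes $v_2$ to $-\lambda_1^{-2}\sum_{i<j}(\lambda_2/\lambda_1)^iv_1$,
and the factor has modulus at least $c\kappa^j$. The even integers up to $q$ add up
to at least $(q^2-1)/4$, so
\begin{equation}\label{Estar}
  |E_q(g^*)|\ge c^{q+1}\kappa^{q^2/4}.
\end{equation}

\emph{Step 3. Category.}
For rational $\gamma\in(1,\kappa)$ and integers $M\ge1$, the set of systems in
$\mathcal X$ with $|E_q|\le M\gamma^{q^2/4}$ for all $q$ is closed. Suppose that it has an
interior point $g$. It then contains
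\[
  g+t_1\operatorname{Re}(g^*-g)+t_2\operatorname{Im}g^*
\]
for all real $|t_1|,|t_2|\le\tau$, with some $\tau>0$; real and imaginary parts are taken
coefficientwise. By Bernstein's inequality, the maximum on the unit disc of a
polynomial of degree $d$ is at most $C(\tau)^d$ times its maximum on $[-\tau,\tau]$. We
apply this in each variable and set $(t_1,t_2)=(1,\mathrm i)$. The result is
$|E_q(g^*)|\le MC^{q+1}\gamma^{q^2/4}$, which contradicts Eq.~\eqref{Estar}. These
countably many sets are thus nowhere dense, and Theorem~\ref{t-generic} follows.

\section{Relation between the Two CSP Conditions}\label{s-discussion}

The two conditions use the same bases, and for fixed $q$ they have the same order
of accuracy. The bases themselves behave well for as many as $c/\eps$ iterations. On
a thin tube about the slow manifold, the off-diagonal blocks of $\Lambda$ decay
geometrically, and on its central graph the fast amplitudes become exponentially
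small. What deteriorates is the Jacobian $F_q$. Each iteration conjugates it,
approximately, by $J$, which amplifies some of its entries by the factor $\kappa$.

By Eq.~\eqref{error-rec}, the lagged condition acts like one Newton step for
$f_q=0$ in which $F_q$ is replaced by $J$. This is harmless while $\eps\kappa^{q/2}$ is
small, up to powers of $q$. Beyond that point the errors can grow at nearly all
points of $K$. Solving $f_q=0$ accurately avoids this loss. The only remaining
obstacle is a nearly singular $F_q$, and by Lemma~\ref{l-det} this cannot persist
while the order doubles.

Three questions are not settled here. We have not determined the best constant
$c$ in Eq.~\eqref{exp}. We do not know whether the exceptional set in
Theorem~\ref{t-unlag}(ii), which cannot be empty in general, can always be taken
exponentially small. Finally, for $\kappa(y)\equiv1$ and $n\ge2$, we do not claim that
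the bound $\exp(-c\eps^{-1/(n+1)})$ for a single order is sharp.

\appendix
\section{Auxiliary Lemmas}

\paragraph{Proof of Lemma~\ref{l-ref}.}
Put $d_k=H_k-H_{k-1}$ and $K^{(k)}=K_{3r-kr/Q}$. On $K^{(0)}$, we have $|DH_0|\le M$ and
$|d_1|\le M|\eps|$ for some constant $M$. Let $M'$ be a Lipschitz constant of $\zeta$
with respect to $P$, divided by $r$. Suppose that $k\le Q$ and
\[
  |d_i|\le M|\eps|(M'Q|\eps|)^{i-1}\quad\text{on }K^{(i-1)},\qquad1\le i\le k .
\]
Cauchy's estimate bounds $|Dd_i|$ on $K^{(i)}$ by $Q/r$ times this quantity. For
small $Q|\eps|$, it follows that $|DH_k|\le M+1$ on $K^{(k)}$. Thus $H_{k+1}$ is defined
there and equals $h_0+\Oh(\eps)$, and $|d_{k+1}|\le M'r|\eps|\,|Dd_k|$. This closes the
induction. The vector in the left member of Eq.~\eqref{defect} equals
$-\eps(Dd_Q)g_1(y,H_Q,\eps)$. For a suitable $C_0$, we obtain the assertions for
complex $\eps$, together with
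\[
  |H_{Q+1}-H_Q|\le C_0|\eps|(C_0Q|\eps|)^Q\quad\text{on }K_{2r}.
\]

Now let $\eps>0$ and $Q_*=\lfloor1/(6C_0\eps)\rfloor$. The last bound decreases by a
factor of at least two each time $Q$ increases by one, up to $Q_*$. Hence
\begin{equation}\label{HQ}
  |H_Q-H_{Q_*}|\le2C_0\eps(C_0Q\eps)^Q,\qquad1\le Q\le Q_* .
\end{equation}
For $Q=Q_*$, the right member of Eq.~\eqref{defect} is $\Oh(\e^{-c/\eps})$.

Consider the solution on $\Me$ that lies over a given point of $K$ at $t=0$. For
$-c/\eps\le t\le0$, it stays over a compact neighborhood of $K$ in $K'\cap K_r$ on
which $J$ is stable. Along this solution, $w=z-H_{Q_*}(y,\eps)$ is $\Oh(\eps)$ and
satisfies
\[
  w'=(J(y)+\Oh(\eps))w+\Oh(\e^{-c/\eps}).
\]
Let $\Sigma(y)$ be the positive definite solution of $J^T\Sigma+\Sigma J=-I$. Since
$y'=\Oh(\eps)$, the function $V=w^T\Sigma(y)w$ satisfies $V'\le-cV+C\e^{-c/\eps}$.
Therefore, on $K$,
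\[
  |h_\eps-H_{Q_*}|\le C\e^{-c/\eps}\le C(Q+1)!\,(\eps/c)^{Q+1}.
\]
Together with Eq.~\eqref{HQ}, this proves Eq.~\eqref{H-h}.

\medskip
The second auxiliary result is the classical consequence of Cartan's lemma given
in~\cite[Chapter~I, Theorem~11]{L}.

\begin{LEMMA}\label{l-cartan}
Let $\varphi$ be holomorphic on $|t|\le2\e\rho$, with $\varphi(0)=1$ and $|\varphi|\le M$,
and let $0<\eta\le1$. Then
\[
  \ln|\varphi(t)|\ge-\Bigl(2+\ln\frac{3\e}{2\eta}\Bigr)\ln M
\]
for all $|t|\le\rho$ outside a union of discs whose radii add up to at most $4\eta\rho$.
\end{LEMMA}

\end{document}
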